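# Convergence of the restarted Arnoldi method for functions of non-Hermitian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restarting keeps the storage of the Arnoldi method for $F(A)b$ bounded, but for non-Hermitian $A$ it can destroy convergence. We determine exactly when the field of values $W(A)$ rules this out. The method converges for every restart length if $F$ is analytic on $W(A)$ and at all points from which $W(A)$ is seen under at least a right angle. No smaller region is sufficient. This yields a necessary and sufficient criterion for Laplace transforms, and it covers all Stieltjes functions when $W(A)$ lies in the sector $|\arg z|<\pi/4$. The proof rests on an extension of an error inequality of Hestenes and Stiefel to non-Hermitian matrices. We also determine the worst-case convergence factor up to a constant in the exponent. For sectorial matrices we find a dichotomy. Below the half-angle $\pi/4$ every restart length works. Above it, the method can diverge until the restart length is comparable to the iteration count of the unrestarted method.

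**AMS subject classifications.** 65F60, 65F10, 15A60, 44A10, 30E10

## 1. Introduction

Vectors of the form $F(A)b$, with $A\in\mathbb C^{n\times n}$ large and sparse, are needed in exponential integrators, fractional diffusion, network analysis and lattice field theory. When only products with $A$ are affordable, the standard tool is the Arnoldi process. After $m$ steps it delivers an orthonormal basis $V_m$ of the Krylov subspace $\mathcal K_m(A,b)=\operatorname{span}\{b,Ab,\dots,A^{m-1}b\}$ and a Hessenberg matrix $H_m$ with

$$AV_m=V_mH_m+h_{m+1,m}v_{m+1}e_m^T .$$

The associated approximation is $\|b\|V_mF(H_m)e_1$. Since the whole basis must be kept, memory limits $m$. One therefore *restarts*: the error is written as a new function of $A$ applied to $v_{m+1}$ and is approximated by another $m$ steps [7, 10]. Frommer, Kahl, Schweitzer and Tsolakis [12] made this practical for Laplace transforms. They assume only that the field of values

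$$W(A)=\{x^HAx:\|x\|=1\}$$

lies in the region of absolute convergence of the transform. Their theory shows that each cycle is well defined, but leaves open whether the cycles converge.

For entire functions of order one, convergence was proved in [7]. For functions with singularities, the available theory concerns Hermitian matrices. It includes the analysis of restart length one [1], the monotone decrease of the error within a cycle [6, 12], and the limiting behavior of the Ritz values [4]. The central result is due to Frommer, Güttel and Schweitzer [11]: the method converges for every $m$ if $F$ is a Stieltjes function and $A$ is Hermitian positive definite. The same paper shows that it can diverge when $W(A)$ merely lies in the right half-plane, and turns to a harmonic variant for this case. The recent bounds in [14] also concern harmonic variants. Even for $F(s)=1/s$, where the method is the restarted full orthogonalization method (FOM) [21], we know of no convergence condition for non-Hermitian matrices that is independent of both the restart length and the condition number. This contrasts with the situation for restarted minimal residual methods [8].

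In this work we settle the question for the unmodified method. The answer involves the *orthoptic region* of $W(A)$, the union of all discs that have a diameter with both endpoints in $W(A)$.

- The method converges geometrically, for every restart length, if $F$ is analytic on the orthoptic region. No point of the region can be omitted (Theorem 3.4). For Laplace transforms this becomes an explicit criterion (Corollary 3.5).
- The number of cycles is, up to a factor that depends only on an angle, that of the best stationary polynomial iteration of degree $m$ (Theorem 4.2).
- If $W(A)$ lies in a sector of half-angle greater than $\pi/4$, we determine up to constants the restart length at which convergence sets in (Theorem 5.1).

The key step is Theorem 3.2. Hestenes and Stiefel [15, Theorem 6:3] showed that conjugate gradients reduce the Euclidean norm of the error. We show that a cycle of FOM does so whenever the field of values fits into a quadrant.

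We proceed as follows. Section 2 collects the material we need. Section 3 proves the convergence criterion, and Section 4 determines the rate. Section 5 treats wider sectors and inexact Arnoldi decompositions. Examples follow in Section 6 and conclusions in Section 7.

## 2. Basics

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|q\|_E$ for the maximum of $|q|$ on $E$. Arithmetic is exact except in Section 5.2.

### 2.1. The restarted Arnoldi method and shifted linear systems

The first cycle starts from $b$, and each later cycle starts from the vector $v_{m+1}$ of its predecessor. Let $\pi_j$ be the characteristic polynomial of the Hessenberg matrix of cycle $j$, and let $v$ be the starting vector of that cycle. Then $\pi_j$ is the unique monic polynomial of degree $m$ with $\pi_j(A)v\perp\mathcal K_m(A,v)$, and $\pi_j(A)v$ is a multiple of the next starting vector. The zeros of $\pi_j$, the Ritz values, lie in $W(A)$. Put $w_0=1$ and $w_k=\pi_1\cdots\pi_k$. If a Krylov subspace becomes invariant, the method ends with the exact result, and we regard all later errors as zero.

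**Theorem 2.1** ([7]). *Let $F$ be analytic near $W(A)$. The approximation after $k$ cycles is $f^{(k)}=p(A)b$, where $p$ is the Hermite interpolant of $F$ at the zeros of $w_k$.*

The algorithms of [7, 10, 12] are different ways to evaluate this vector. For $z\notin W(A)$ define

$$\varepsilon^{(k)}(z)=\frac{1}{w_k(z)}(zI-A)^{-1}w_k(A)b. \tag{2.1}$$

This is the error for the function $F(s)=1/(z-s)$. By a *contour in $G$ around $X$* we mean a cycle in $G\setminus X$ with winding number one about $X$ and zero about the complement of $G$. If $F$ is analytic in $G$ and $\Gamma$ is a contour in $G$ around $W(A)$, Hermite's remainder formula gives

$$F(A)b-f^{(k)}=\frac1{2\pi i}\int_\Gamma F(z)\,\varepsilon^{(k)}(z)\,dz. \tag{2.2}$$

Recall that FOM for a system $Bx=c$, with initial guess $x_0$ and residual $r_0$, defines $x_i$ by

$$x_i\in x_0+\mathcal K_i(B,r_0),\qquad r_i=c-Bx_i\perp\mathcal K_i(B,r_0).$$

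All iterates exist if $0\notin W(B)$. By the orthogonality property of $\pi_j$, one cycle for $zI-A$ multiplies the residual by $\pi_j(A)/\pi_j(z)$. Hence $\varepsilon^{(k)}(z)$ is the error after $k$ cycles of restarted FOM for $(zI-A)x=b$ with initial guess zero [11, 22].

A *Stieltjes function* has the form $F(s)=\int_0^\infty(s+t)^{-1}d\mu(t)$, where $\mu$ is a positive measure on $[0,\infty)$ with $F(1)<\infty$. Its error is $-\int\varepsilon^{(k)}(-t)\,d\mu(t)$. If $\operatorname{Re}W(A)\ge\nu>0$, then $|w_k(-t)|\ge|w_k(0)|$ and $\|(A+tI)^{-1}\|\le(\nu+t)^{-1}$. Therefore

$$\|F(A)b-f^{(k)}\|\le F(\nu)\,\|A\|\,\|\varepsilon^{(k)}(0)\|. \tag{2.3}$$

### 2.2. The orthoptic region

Unless stated otherwise, $E\subset\mathbb C$ is a compact convex set with more than one point. For $z\notin E$, let $2\alpha(z)\in[0,\pi)$ be the opening of the smallest sector with vertex $z$ that contains $E$, and put

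$$\kappa(z)=\frac{\max_{\lambda\in E}|\lambda-z|}{\min_{\lambda\in E}|\lambda-z|}.$$

Both functions are continuous. Translating and rotating $A$ does not change its Krylov subspaces. When studying $\|\varepsilon^{(k)}(z)\|$ we may therefore assume that $z=0$ and that $E$ lies in

$$\Sigma_\alpha=\{re^{i\varphi}:r\ge0,\ |\varphi|\le\alpha\},\qquad \alpha=\alpha(z).$$

We call this the *normalized position*. In it, $\nu=\min_E\operatorname{Re}\lambda$ is positive, and some $\lambda_*\in E$ satisfies $|\lambda_*|\le\nu\sec\alpha$.

The *orthoptic region* of $E$ is the compact set

$$\mathcal O(E)=\bigcup_{\lambda,\mu\in E}\{z:\ |2z-\lambda-\mu|\le|\lambda-\mu|\}.$$

It contains $E$. By Thales' theorem, a point $z\notin E$ lies outside $\mathcal O(E)$ if and only if $\alpha(z)<\pi/4$.

### 2.3. Polynomials on convex sets

Let $g=g_E$ be the Green function of $\mathbb C\setminus E$ with pole at infinity, extended by zero on $E$. It is continuous and decreases when $E$ grows. We use the following facts. For the first three see [19].

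- **(P1)** Up to an additive constant, $g(z)=\int\log|z-\lambda|\,d\mu_E(\lambda)$ with a probability measure $\mu_E$ on $E$.
- **(P2)** A polynomial $q$ of degree at most $m$ satisfies $|q(z)|\le\|q\|_Ee^{mg(z)}$ (Bernstein–Walsh).
- **(P3)** If $\operatorname{Re}E\ge\nu>0$ and $0\le s\le s'$, then $g(-s')\le\frac{\nu+s'}{\nu+s}\,g(-s)$. This is Harnack's inequality in a half-plane.
- **(P4)** The Faber polynomial $\phi_\ell$ of degree $\ell\ge1$ satisfies $\|\phi_\ell\|_E\le2$ and $|\phi_\ell(z)|\ge e^{\ell g(z)}-1$ for $z\notin E$ [18]. In particular, its zeros lie in $E$.
- **(P5)** If $W(A)\subset E$, then $\|q(A)\|\le(1+\sqrt2)\|q\|_E$ for every polynomial $q$ [5].
- **(P6)** Let $T$ be the monic polynomial of degree $m$ of least norm on $E$. There are finitely many $\lambda_j\in E$ with $|T(\lambda_j)|=\|T\|_E$, and weights $\beta_j>0$, such that $\sum_j\beta_jT(\lambda_j)\overline{q(\lambda_j)}=0$ whenever $\deg q<m$ [20].

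## 3. Convergence of restarts: Theory

The main result of this section is Theorem 3.4. We prepare it with an inequality for FOM and with a family of examples in which all cycles are alike.

Write $\|x\|_B^2=\operatorname{Re}(x^HBx)$. The first part of the next lemma is a standard property of sectorial forms; see [17, Chapter VI]. The second part is where the angle $\pi/4$ enters.

**Lemma 3.1.** *Let $W(B)\subset\Sigma_\alpha$ with $0\le\alpha<\pi/2$. For vectors $x,y$ put $\xi=x^HBx$ and $\eta=y^HBy$. Then*

$$|y^HBx|\le\sec\alpha\,\|x\|_B\|y\|_B. \tag{3.1}$$

*If $\alpha\le\pi/4$, then also*

$$2\operatorname{Re}(\xi\bar\eta)-|y^HBx|^2\ge\cos2\alpha\,|\xi||\eta|. \tag{3.2}$$

*Proof.* We have $B=e^{i\alpha}P+e^{-i\alpha}Q$ with Hermitian positive semidefinite $P$ and $Q$. For $\alpha=0$ take $P=B$ and $Q=0$. Otherwise take

$$P=\frac{e^{i\alpha}B-e^{-i\alpha}B^H}{2i\sin2\alpha},\qquad Q=\frac{e^{i\alpha}B^H-e^{-i\alpha}B}{2i\sin2\alpha}.$$

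Let $p_1=x^HPx$, $q_1=x^HQx$, $p_2=y^HPy$ and $q_2=y^HQy$. Put $\sigma=\sqrt{p_1p_2}$ and $\tau=\sqrt{q_1q_2}$. The Cauchy–Schwarz inequality gives

$$|y^HBx|\le\sigma+\tau\le\sqrt{(p_1+q_1)(p_2+q_2)}.$$

This is (3.1), because $\|x\|_B^2=(p_1+q_1)\cos\alpha$ and likewise for $y$.

Now put $\omega=p_1q_2+q_1p_2\ge2\sigma\tau$. Then $\operatorname{Re}(\xi\bar\eta)=\sigma^2+\tau^2+\omega\cos2\alpha$. If $\alpha\le\pi/4$, the left-hand side of (3.2) is therefore at least

$$(\sigma-\tau)^2+2\omega\cos2\alpha\ \ge\ (\sigma^2+\tau^2+\omega)\cos2\alpha\ =\ (p_1+q_1)(p_2+q_2)\cos2\alpha .$$

Since $|\xi|\le p_1+q_1$ and $|\eta|\le p_2+q_2$, the claim follows. ∎

For Hermitian matrices, the known proofs of error reduction use either the optimality of conjugate gradients in the energy norm or sign patterns of tridiagonal matrices. Neither is available here. Instead we compare the errors one coordinate at a time, in the orthogonal basis formed by the residuals.

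**Theorem 3.2.** *Let $W(B)\subset\Sigma_\alpha\setminus\{0\}$ with $\alpha\le\pi/4$, and let $\kappa=\max|W(B)|/\min|W(B)|$. For every $m\ge1$, the errors $\varepsilon_i=x-x_i$ of FOM satisfy*

$$\|\varepsilon_m\|^2+\frac{\cos2\alpha}{2\kappa}\sum_{i=0}^{m-1}\|\varepsilon_i\|^2\le\|\varepsilon_0\|^2. \tag{3.3}$$

*Proof.* If FOM terminates, all later errors vanish. So we may assume that the residuals $r_i=B\varepsilon_i$, $0\le i<m$, are nonzero. They then form an orthogonal basis of $\mathcal K_m=\mathcal K_m(B,r_0)$. Since $\varepsilon_0-\varepsilon_m\in\mathcal K_m$, the two errors have the same component orthogonal to $\mathcal K_m$. Hence

$$\|\varepsilon_0\|^2-\|\varepsilon_m\|^2=\sum_{i=0}^{m-1}\frac{|\varepsilon_0^Hr_i|^2-|\varepsilon_m^Hr_i|^2}{\|r_i\|^2}. \tag{3.4}$$

Fix $i<m$, and put

$$d=\varepsilon_i-\varepsilon_m\in\mathcal K_m,\qquad\xi=\varepsilon_i^HB\varepsilon_i,\qquad\eta=d^HBd.$$

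Because $\varepsilon_0-\varepsilon_i\in\mathcal K_i\perp r_i$, we have $\varepsilon_0^Hr_i=\varepsilon_i^Hr_i=\xi$. Because $d\perp r_m$, we have

$$d^HB\varepsilon_i=d^Hr_i=d^H(r_i-r_m)=\eta .$$

Consequently $\varepsilon_m^Hr_i=\xi-\eta$. Applying (3.2) with $x=\varepsilon_i$ and $y=d$ gives

$$|\varepsilon_0^Hr_i|^2-|\varepsilon_m^Hr_i|^2=2\operatorname{Re}(\xi\bar\eta)-|\eta|^2\ge\cos2\alpha\,|\xi||\eta|. \tag{3.5}$$

It remains to bound the two factors. Clearly $|\xi|\ge\min|W(B)|\,\|\varepsilon_i\|^2$. From $r_i\perp r_m$ and (3.1),

$$\|r_i\|^4=|r_i^HBd|^2\le\sec^2\alpha\,\|r_i\|_B^2\|d\|_B^2\le2\max|W(B)|\,\|r_i\|^2|\eta| .$$

Thus $|\xi||\eta|/\|r_i\|^2\ge\|\varepsilon_i\|^2/(2\kappa)$. Inserting this and (3.5) into (3.4) proves (3.3). ∎

Our lower bounds use starting vectors that reproduce themselves up to phases. The construction with $m+1$ eigenvalues adapts one of Forsythe [9] to complex spectra.

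**Lemma 3.3.** *Let $A=\operatorname{diag}(\lambda_j)$ and $b\ne0$. Suppose that a polynomial $T$ of exact degree $m$ satisfies $|T(\lambda_j)|=1$ for all $j$ and $T(A)b\perp\mathcal K_m(A,b)$. Then, for $z\notin W(A)$,*

$$\|\varepsilon^{(k)}(z)\|=|T(z)|^{-k}\|\varepsilon^{(0)}(z)\|. \tag{3.6}$$

*For any distinct $\lambda_0,\dots,\lambda_m$ there are such $b$ and $T$ with*

$$|T(z)|=\Bigl|\sum_{j=0}^m|\ell_j(z)|\,\frac{|\lambda_j-z|}{\lambda_j-z}\Bigr|, \tag{3.7}$$

*where $\ell_j$ are the Lagrange polynomials of these points. For $m=1$, this equals $|2z-\lambda_0-\lambda_1|/|\lambda_0-\lambda_1|$.*

*Proof.* The vector $T(A)b$ is nonzero and orthogonal to $\mathcal K_m(A,b)$. So the first cycle does not terminate, and $\pi_1$ is a multiple of $T$. The orthogonality condition involves only the moduli of the entries of $b$, and $T(A)$ preserves them. Hence every $\pi_j$ is a multiple of $T$, and (2.1) gives (3.6).

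For the second part let $\chi(s)=\prod_j(s-\lambda_j)$, $b_j=|\chi'(\lambda_j)|^{-1/2}$ and

$$T(s)=\chi(s)\sum_{j=0}^m\frac1{(s-\lambda_j)|\chi'(\lambda_j)|}.$$

This polynomial has exact degree $m$, and $T(\lambda_j)=\chi'(\lambda_j)/|\chi'(\lambda_j)|$. If $\deg q<m$, then

$$\sum_j|b_j|^2\,\overline{T(\lambda_j)}\,q(\lambda_j)=\sum_j\frac{q(\lambda_j)}{\chi'(\lambda_j)}=0,$$

since the last sum is a divided difference of order $m$. Formula (3.7) follows from $\ell_j(z)=\chi(z)/((z-\lambda_j)\chi'(\lambda_j))$. For $m=1$, the definition gives $T(s)=(2s-\lambda_0-\lambda_1)/|\lambda_0-\lambda_1|$. ∎

**Theorem 3.4.** *Let $E$ be compact and convex, and let $G\supset E$ be open. The following are equivalent.*

1. *$\mathcal O(E)\subset G$.*
2. *The restarted Arnoldi method converges to $F(A)b$ for every $A$ with $W(A)\subset E$, every $b$, every $F$ analytic in $G$ and every restart length.*

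*If these hold and $\Gamma$ is a contour in $G$ around $\mathcal O(E)$, then*

$$\|F(A)b-f^{(k)}\|\le\frac{\|b\|}{2\pi}\int_\Gamma\frac{|F(z)|}{\operatorname{dist}(z,E)}\Bigl(1-\frac{\cos2\alpha(z)}{2\kappa(z)}\Bigr)^{k/2}|dz|. \tag{3.8}$$

*This bound remains valid if the restart length changes from cycle to cycle.*

*Proof.* Assume statement 1 and let $z\in\Gamma$, so that $\alpha(z)<\pi/4$. In the normalized position, Theorem 3.2 applies to every cycle of FOM for $(zI-A)x=b$. Keeping only the term $i=0$ of the sum in (3.3), we obtain

$$\|\varepsilon^{(j)}(z)\|^2\le\Bigl(1-\frac{\cos2\alpha(z)}{2\kappa(z)}\Bigr)\|\varepsilon^{(j-1)}(z)\|^2 .$$

Together with $\|\varepsilon^{(0)}(z)\|\le\|b\|/\operatorname{dist}(z,E)$ and (2.2), this gives (3.8). The factor is continuous and less than one on the compact set $\Gamma$. Statement 2 follows.

Conversely, let $z\in\mathcal O(E)\setminus G$. Then $z\notin E$, and there are distinct $\lambda_0,\lambda_1\in E$ with $|2z-\lambda_0-\lambda_1|\le|\lambda_0-\lambda_1|$. The function $F(s)=1/(z-s)$ is analytic in $G$. By Lemma 3.3 with $m=1$, its error does not decrease for $A=\operatorname{diag}(\lambda_0,\lambda_1)$ and a suitable $b$. ∎

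We now specialize to Laplace transforms $\mathcal L\{f\}(s)=\int_0^\infty f(t)e^{-st}\,dt$.

**Corollary 3.5.** *Let $E$ lie in the half-plane $\operatorname{Re}s>a$. The restarted Arnoldi method converges for every $A$ with $W(A)\subset E$, every $b$, every restart length and every Laplace transform that converges absolutely in this half-plane if and only if*

$$(\operatorname{Im}\lambda-\operatorname{Im}\mu)^2<4(\operatorname{Re}\lambda-a)(\operatorname{Re}\mu-a)\qquad\text{for all }\lambda,\mu\in E. \tag{3.9}$$

*For $a=0$, it suffices that $(\operatorname{Im}\lambda)^2<\nu\operatorname{Re}\lambda$ on $E$, where $\nu=\min_E\operatorname{Re}\lambda$.*

*Proof.* The disc with diameter $[\lambda,\mu]$ lies in the half-plane if and only if $|\lambda-\mu|<\operatorname{Re}(\lambda+\mu)-2a$. Squaring gives (3.9). The Laplace transforms in question are analytic in the half-plane, so (3.9) is sufficient by Theorem 3.4.

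If (3.9) fails, then $\mathcal O(E)$ contains a point $z$ with $\operatorname{Re}z\le a$. The counterexample in the proof of Theorem 3.4 is then $1/(z-s)=\mathcal L\{-e^{zt}\}(s)$.

Finally, the last condition implies

$$|\operatorname{Im}\lambda|+|\operatorname{Im}\mu|<\sqrt{\nu\operatorname{Re}\lambda}+\sqrt{\nu\operatorname{Re}\mu}\le2\sqrt{\operatorname{Re}\lambda\operatorname{Re}\mu}.\qquad∎$$

Many Laplace transforms continue analytically to the slit plane. For them a weaker condition is enough.

**Corollary 3.6.** *Let $W(A)\subset\Sigma_\alpha\setminus\{0\}$ with $\alpha<\pi/4$. The restarted Arnoldi method converges for every restart length and every $F$ analytic in $\mathbb C\setminus(-\infty,0]$. This includes all Stieltjes functions and all complete Bernstein functions.*

*Proof.* For $t\ge0$ we have $W(A)+t\subset\Sigma_\alpha\setminus\{0\}$. Hence $-t\notin\mathcal O(W(A))$. ∎

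The necessity in Theorem 3.4 was shown with $m=1$. For discretized differential operators, a mesh-independent enclosure of $W(A)$ is unbounded. In that situation no fixed restart length allows a smaller region.

**Proposition 3.7.** *Let $E$ be closed, convex and unbounded. Let $z\notin E$ satisfy $|2z-\lambda_0-\lambda_1|<|\lambda_0-\lambda_1|$ for some $\lambda_0,\lambda_1\in E$. For every $m$ there are a diagonal matrix $A$ with $W(A)\subset E$ and a vector $b$ for which $\|\varepsilon^{(k)}(z)\|$ grows geometrically.*

*Proof.* The set $E$ contains a ray $\{\lambda_0+t\omega:t\ge0\}$. Put $\lambda_j=\lambda_0+jt\omega$ for $2\le j\le m$, and let $t\to\infty$. Then $\ell_j(z)=O(t^{-2})$ for $j\ge2$, while $\ell_0(z)$ and $\ell_1(z)$ tend to their values for the two points $\lambda_0,\lambda_1$. So the quantity (3.7) tends to $|2z-\lambda_0-\lambda_1|/|\lambda_0-\lambda_1|<1$. ∎

## 4. Convergence of restarts: Rates

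The bound (3.8) does not improve with $m$. The natural benchmark for a cycle of length $m$ is

$$\delta_m(z)=\min\{\|q\|_E:\ \deg q\le m,\ q(z)=1\}.$$

This is the factor attained by the best stationary polynomial iteration designed with knowledge of $E$. It is also the worst-case factor of a GMRES cycle for normal matrices with spectrum in $E$ [13, 16]. By (P2), $\delta_m(z)\ge e^{-mg(z)}$.

We begin with long cycles, for which the angle is not restricted. Estimates based on Faber polynomials are well known [2]. For restarting we need one that compares the error with the previous error and contains no condition number.

**Lemma 4.1.** *Let $W(A)\subset E$ and $z\notin E$, and suppose that $mg(z)\ge4$. Then every cycle satisfies*

$$\|\varepsilon^{(j)}(z)\|\le25\sec^3\alpha(z)\,e^{-mg(z)/2}\,\|\varepsilon^{(j-1)}(z)\|.$$

*Proof.* We work in the normalized position. Let $\ell=\lceil m/2\rceil$ and $p=\phi_\ell/\phi_\ell(0)$. By (P4),

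$$\|p\|_E\le\tfrac52e^{-mg(0)/2}\le\tfrac12,$$

and the zeros $\zeta_i$ of $p$ lie in $E$. Put $S=\sum_i1/|\zeta_i|$. From $\frac12\le|p(\lambda_*)-1|\le e^{|\lambda_*|S}-1$ we obtain $S\ge0.4\cos\alpha/\nu$. Hence

$$|p'(0)|=\Bigl|\sum_i1/\zeta_i\Bigr|\ge S\cos\alpha\ge0.4\cos^2\alpha/\nu .$$

The polynomial

$$q(s)=p(s)\,\frac{p(s)-1}{p'(0)\,s}$$

has degree $2\ell-1\le m$ and satisfies $q(0)=1$. For $\lambda\in E$,

$$\nu|q(\lambda)|\le|\lambda q(\lambda)|\le4\nu\sec^2\alpha\,\|p\|_E .$$

Let $\varepsilon_0$ and $\varepsilon_m$ be the errors at the beginning and end of a cycle of FOM for $A$, and put $y=q(A)\varepsilon_0$. The vector $y-\varepsilon_m$ lies in the Krylov subspace of the cycle, which is orthogonal to $A\varepsilon_m$. So (3.1) gives Céa's inequality:

$$\|\varepsilon_m\|_A^2\le|y^HA\varepsilon_m|\le\sec\alpha\,\|y\|_A\|\varepsilon_m\|_A .$$

Using (P5) for $q(s)$ and for $sq(s)$, we conclude that

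$$\nu\|\varepsilon_m\|^2\le\|\varepsilon_m\|_A^2\le\sec^2\alpha\,\|y\|\,\|Ay\|\le16(1+\sqrt2)^2\,\nu\sec^6\alpha\,\|p\|_E^2\,\|\varepsilon_0\|^2 .$$

The claim follows because $10(1+\sqrt2)<25$. ∎

By (2.2), the method therefore converges for all sufficiently large $m$ whenever $F$ is analytic near $W(A)$.

For short cycles, the next proof interpolates between two other shifts. At a shift slightly closer to $E$, Theorem 3.2 prevents growth. At a distant shift, Lemma 4.1 gives fast decay.

**Theorem 4.2.** *There is an absolute constant $c_0>0$ such that the following holds for all $E$, $z\notin E$ and $m\ge1$.*

*(a) If $\alpha(z)<\pi/4$, then for every $A$ with $W(A)\subset E$, every $b$ and every $k$,*

$$\|\varepsilon^{(k)}(z)\|\le4\,\delta_m(z)^{c_0(1-\tan\alpha(z))k}\,\|\varepsilon^{(0)}(z)\|. \tag{4.1}$$

*(b) There are a diagonal matrix $A$ with $W(A)\subset E$ and a vector $b\neq0$ such that $\|\varepsilon^{(k)}(z)\|\ge\delta_m(z)^k\|\varepsilon^{(0)}(z)\|$ for all $k$.*

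*Proof.* For (b), take $A=\operatorname{diag}(\lambda_j)$ and $b_j=\sqrt{\beta_j}$ from (P6), and scale $T$ so that $\|T\|_E=1$. Lemma 3.3 applies, and $1/|T(z)|\ge\delta_m(z)$.

For (a) we use the normalized position. Note that $25\sec^3\alpha<e^{18/4}$. If $mg(0)\ge18$, Lemma 4.1 shows that each cycle reduces the error by the factor $e^{-mg(0)/4}\le\delta_m(0)^{1/4}$, and we are done.

Otherwise choose $s>0$ with $mg(-s)=18$, and put $\sigma=\nu(1-\tan\alpha)/2$. We have $E-\sigma\subset\Sigma_{\pi/4}\setminus\{0\}$ and $E+s\subset\Sigma_\alpha$. Theorem 3.2 and Lemma 4.1 give

$$\|\varepsilon^{(k)}(\sigma)\|\le\|\varepsilon^{(0)}(\sigma)\|,\qquad\|\varepsilon^{(k)}(-s)\|\le e^{-4k}\|\varepsilon^{(0)}(-s)\|. \tag{4.2}$$

We transfer both estimates to the shift $0$. The identity $A^{-1}=(I-\zeta A^{-1})(A-\zeta I)^{-1}$ and (2.1) imply

$$\|\varepsilon^{(k)}(0)\|\le\Bigl(1+\frac{|\zeta|}\nu\Bigr)\Bigl|\frac{w_k(\zeta)}{w_k(0)}\Bigr|\,\|\varepsilon^{(k)}(\zeta)\|,\qquad\zeta\in\{\sigma,-s\}. \tag{4.3}$$

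Since $\sigma\|(A-\sigma I)^{-1}\|\le1$, we have $\|\varepsilon^{(0)}(\sigma)\|\le2\|\varepsilon^{(0)}(0)\|$. Since $\|(A+sI)x\|\ge\|Ax\|$ for all $x$, we have $\|\varepsilon^{(0)}(-s)\|\le\|\varepsilon^{(0)}(0)\|$.

Let $S=\sum1/|\theta|$, summed over the zeros $\theta$ of $w_k$ with multiplicity. Each zero lies in $\Sigma_{\pi/4}$ and satisfies $|\theta|\ge2\sigma$. Hence

$$|1-\sigma/\theta|^2\le1-(\sqrt2-\tfrac12)\sigma/|\theta|\le e^{-2\sigma/(3|\theta|)},\qquad|1+s/\theta|\le e^{s/|\theta|}.$$

Combining these bounds with (4.2) and (4.3) yields

$$\frac{\|\varepsilon^{(k)}(0)\|}{\|\varepsilon^{(0)}(0)\|}\le\min\bigl\{3e^{-\sigma S/3},\ e^{s/\nu}e^{sS-4k}\bigr\}.$$

Take the geometric mean of the two terms with weights $1-t$ and $t$, where $t=\sigma/(\sigma+3s)$. The unknown quantity $S$ cancels. Moreover, $ts/\nu\le1/6$ and $t\ge\sigma/(3\nu+3s)$. We arrive at

$$\|\varepsilon^{(k)}(0)\|\le4\exp\Bigl(-\frac23(1-\tan\alpha)\frac{\nu}{\nu+s}\,k\Bigr)\|\varepsilon^{(0)}(0)\|. \tag{4.4}$$

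It remains to compare the exponent with $\delta_m(0)$. Put $R=\nu+s$. For $|\zeta|\le2R$ and $\lambda\in E$ we have

$$|\zeta-\lambda|\le|\lambda|+2R\le|\lambda+4R|.$$

By (P1) and (P3), $g(\zeta)\le g(-4R)\le5g(-s)=90/m$. By (P2), a polynomial $q$ attaining $\delta_m(0)$ is thus bounded by $e^{90}\delta_m(0)$ on the disc $|\zeta|\le2R$. Apply Schwarz's lemma to $q-q(0)$ at the point $\lambda_*$, for which $|\lambda_*|\le\sqrt2\,\nu$. This gives

$$1\le|q(\lambda_*)|+|q(\lambda_*)-q(0)|\le\delta_m(0)\bigl(1+2e^{90}\nu/R\bigr).$$

Therefore

$$\log\frac1{\delta_m(0)}\le2e^{90}\frac\nu{\nu+s}, \tag{4.5}$$

and (4.1) follows from (4.4). ∎

Inserting (4.1) into (2.2) or (2.3) gives the corresponding bound for a matrix function. The constant in (4.5) is crude. It serves only to show that the explicit exponent in (4.4) has the optimal order.

## 5. Extensions

### 5.1. Sectors of arbitrary opening

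For $0\le\alpha<\pi/2$ and $K\ge2$, consider

$$E_{\alpha,K}=\{\lambda\in\Sigma_\alpha:\ 1\le\operatorname{Re}\lambda\le K\}.$$

Let $\rho_m$ be the supremum of $\limsup_{k}\|F(A)b-f^{(k)}\|^{1/k}$ over all Stieltjes functions $F$, all $A$ with $W(A)\subset E_{\alpha,K}$ and all $b$. By (2.3), it suffices to consider $F(s)=1/s$. Put

$$\beta=2-\frac{2\alpha}\pi,\qquad m_*=K^{1/\beta}.$$

Up to constants, $m_*$ is the worst-case number of steps an unrestarted Krylov method needs per digit of accuracy; compare [3]. In this subsection and the appendix, all constants, including those implied by $\asymp$, depend only on $\alpha$.

**Theorem 5.1.**

*(a) If $\alpha<\pi/4$, then for every $m\ge1$,*

$$\log(1/\rho_m)\asymp\min\{(m/m_*)^\beta,\ m/m_*\}.$$

*(b) If $\alpha>\pi/4$, there are $0<c<C$ such that $\rho_m>1$ for $m\le c\,m_*$, and $\log(1/\rho_m)\asymp m/m_*$ for $m\ge C\,m_*$.*

*Proof.* The triangle $\Delta=\{\lambda\in\Sigma_\alpha:\operatorname{Re}\lambda\le1\}$ has exterior angle $\beta\pi$ at the origin. The Schwarz–Christoffel formula gives

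$$g_\Delta(z)\le C_1|z|^{1/\beta}\quad(z\in\mathbb C),\qquad g_\Delta(-s)\asymp s^{1/\beta}\quad(s\ge0\text{ bounded}). \tag{5.1}$$

Write $g$ for the Green function of $E_{\alpha,K}$. We have $1+(K-1)\Delta\subset E_{\alpha,K}\subset K\Delta$, and (P3) gives $g(-s)\ge\frac12g(-1-2s)$. By (P1), $g_\Delta(-s)$ increases with $s$. Hence

$$\tfrac12\,g_\Delta\Bigl(-\frac{1+s}K\Bigr)\le g(-s)\le g_\Delta\Bigl(-\frac{2(1+s)}K\Bigr)\qquad(s\ge0). \tag{5.2}$$

In particular, $g(0)\asymp1/m_*$. Theorem 4.2(b) shows that $\rho_m\ge\delta_m(0)\ge e^{-mg(0)}$.

If $mg(0)\ge4\log(25\sec^3\alpha)$, then Lemma 4.1 gives $\rho_m\le e^{-mg(0)/4}$. Thus $\log(1/\rho_m)\asymp m/m_*$. This proves the second assertion of (b), and it proves (a) when $mg(0)\ge18$.

Now let $\alpha<\pi/4$ and $mg(0)<18$, so that $m/m_*$ is bounded. Choose $s$ with $mg(-s)=18$. By (4.4), (4.5) and $\rho_m\ge\delta_m(0)$, we have $\log(1/\rho_m)\asymp1/(1+s)$. The left inequality in (5.2) shows that $(1+s)/K$ is bounded. So (5.1) and (5.2) give $(1+s)/K\asymp m^{-\beta}$, which completes the proof of (a).

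The first assertion of (b) is proved in the appendix. ∎

For $\alpha=0$, part (a) has the order of the Hermitian bound in [11]. At the critical angle $\alpha=\pi/4$, the error for $F(s)=1/s$ never grows, by Theorem 3.2. It can stagnate, as Lemma 3.3 shows for the eigenvalues $1\pm i$.

### 5.2. Inexact Arnoldi decompositions

Because every cycle is a contraction, small perturbations do not accumulate. Suppose that cycle $j$ produces the exact Arnoldi decomposition of $A+N_j$, with $\|N_j\|\le u$, starting from the last vector of the previous cycle. This is an idealized model of rounding errors and inexact products.

Let $d_j(z)$ be the FOM correction for the shift $z$ obtained from this decomposition. Put $x^{(k)}(z)=\sum_{j\le k}d_j(z)$ and $\tilde f^{(k)}=\frac1{2\pi i}\int_\Gamma F(z)x^{(k)}(z)\,dz$.

**Proposition 5.2.** *Let $F$ be analytic in an open set $G\supset\mathcal O(W(A))$, and let $\Gamma$ be a contour in $G$ around $\mathcal O(W(A))$. There are $u_0,C>0$ and $q<1$, depending only on $W(A)$ and $\Gamma$, such that for $u\le u_0$ and all $m$ and $k$,*

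$$\|F(A)b-\tilde f^{(k)}\|\le C\,(q^k+u)\,\|F\|_\Gamma\,\|b\|.$$

*Proof.* Fix $z\in\Gamma$, and put $B=zI-A$ and $B_j=B-N_j$. The residuals used by the method are $r^{(0)}=b$ and $r^{(j)}=r^{(j-1)}-B_jd_j$.

For small $u_0$, the contour avoids the orthoptic region of the closed $u_0$-neighborhood of $W(A)$. Theorem 3.2 then gives

$$\|B_j^{-1}r^{(j)}\|\le q_0\|B_j^{-1}r^{(j-1)}\|,$$

with $q_0<1$ independent of $z$, $j$ and $m$. Both $\|B^{-1}B_j\|$ and $\|B_j^{-1}B\|$ are $1+O(u)$. After decreasing $u_0$, we therefore have $\|B^{-1}r^{(j)}\|\le q\|B^{-1}r^{(j-1)}\|$ with $q=(1+q_0)/2$. It follows that $\|d_j\|\le2\|B_j^{-1}r^{(j-1)}\|=O(q^j)\|b\|$.

Summing the recurrence for the residuals gives

$$B^{-1}b-x^{(k)}=B^{-1}\Bigl(r^{(k)}-\sum_{j\le k}N_jd_j\Bigr).$$

Integration over $\Gamma$ completes the proof. ∎

## 6. Examples

### 6.1. Segments and ellipses

If $A$ is Hermitian, $\mathcal O(W(A))$ is the disc whose diameter is the spectral interval. If $W(A)$ lies in an ellipse with semiaxes $p$ and $q$, the orthoptic region lies in its director disc, the concentric disc of radius $\sqrt{p^2+q^2}$. In particular, if $W(A)$ lies in a disc of radius $r$, analyticity on the concentric disc of radius $\sqrt2\,r$ suffices for every restart length. By Theorem 3.4, the factor $\sqrt2$ cannot be reduced.

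### 6.2. Functions with singularities on the negative axis

The four test functions of [12] are $s^{-3/2}$, $\exp(-\tau\sqrt s)$, the gamma function and $\sqrt s$. All are analytic in the slit plane. Corollary 3.6 therefore applies to them whenever $|\operatorname{Im}x^HAx|<\operatorname{Re}x^HAx$ for all $x\ne0$. This hypothesis involves no condition number. It does exclude singular matrices such as graph Laplacians.

### 6.3. Convection–diffusion operators

Discretize $-\Delta+c\,\partial_{x_1}$, with real $c$, on the unit cube in $\mathbb R^d$. Use Dirichlet conditions and centered differences with mesh width $h\le1/2$. The result is $A=L+cD$, where $L$ is the discrete Laplacian and $D$ is real and skew-symmetric.

A centered difference is the mean of two one-sided differences, so $\|Dx\|^2\le x^HLx$. Moreover, $\lambda_{\min}(L)=4dh^{-2}\sin^2(\pi h/2)\ge8d$. Every $\lambda\in W(A)$ thus satisfies

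$$(\operatorname{Im}\lambda)^2\le c^2\operatorname{Re}\lambda,\qquad\operatorname{Re}\lambda\ge8d .$$

If $c^2<8d$, Corollary 3.5 gives convergence on every grid, for every restart length and every Laplace transform that converges absolutely in the right half-plane.

For arbitrary $c$, the Cauchy–Schwarz inequality gives

$$(\operatorname{Im}\lambda-\operatorname{Im}\mu)^2\le4(\operatorname{Re}\lambda+c^2/4)(\operatorname{Re}\mu+c^2/4)\qquad(\lambda,\mu\in W(A)).$$

So the same conclusion holds for all Laplace transforms whose abscissa of absolute convergence is less than $-c^2/4$. Geometrically, the orthoptic curve of the enclosing parabola is its directrix.

## 7. Conclusions

We identified the exact region of analyticity that guarantees convergence of the restarted Arnoldi method for all restart lengths, given the field of values. The result applies to arbitrary matrices and needs no change in existing algorithms. When the singularities of $F$ lie outside this region, the rate matches that of the best stationary polynomial iteration up to a constant in the exponent. For sectors wider than a right angle, short cycles can diverge, and we located the restart length at which this ends.

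These are worst-case statements. A particular matrix that violates the criterion, such as a convection-dominated one, may still lead to convergence. We have not analyzed deflated restarts or the quadrature and spline errors of the implementation in [12]. The exact region for a fixed $m>1$ and a bounded set $E$ also remains open.

## Appendix

Here we prove the divergence assertion of Theorem 5.1(b). Let $\pi/4<\alpha<\pi/2$, so that $\beta>1$. Let $t\ge2\sec\alpha$ be a constant to be fixed below, and assume $K\ge2tm^\beta$. The constants that follow do not depend on $t$, $m$ or $K$.

Put $\lambda_0=1+i\tan\alpha$ and $\lambda_1=\bar\lambda_0$. If $m\ge2$, let $\lambda_2,\dots,\lambda_m$ be Fekete points of

$$E'=t+(K-t)\Delta\subset E_{\alpha,K}.$$

That is, they maximize the modulus of the Vandermonde determinant over $E'$. Their Lagrange polynomials $L_2,\dots,L_m$ are then bounded by one on $E'$. Since $K-t\ge tm^\beta$, (P2) and (5.1) give

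$$\log|L_j(z)|\le C_1\bigl(|z-t|/t\bigr)^{1/\beta}\qquad(z\in\mathbb C). \tag{A.1}$$

For $R\ge t$, let $N(R)$ be the number of indices $j\ge2$ with $|\lambda_j|\le R$. If $j$ is one of them, then $L_j(\lambda_j)=1$, and $L_j$ has at least $N(R)-1$ zeros within distance $2R$ of $\lambda_j$. Jensen's formula on the circle $|z-\lambda_j|=2eR$ and (A.1) yield $N(R)\le C_2(R/t)^{1/\beta}$. All these points have modulus at least $t$, so

$$\sum_{j\ge2}\frac1{|\lambda_j|}=\int_t^\infty\frac{N(R)}{R^2}\,dR=O(1/t). \tag{A.2}$$

Now let $\ell_0,\dots,\ell_m$ be the Lagrange polynomials of all $m+1$ points. For $i=0,1$, (A.2) gives

$$|\ell_i(0)|=\frac1{2\sin\alpha}\prod_{j\ge2}\Bigl|1-\frac{\lambda_i}{\lambda_j}\Bigr|^{-1}=\frac1{2\sin\alpha}+O(1/t).$$

For $j\ge2$, (A.1) gives

$$|\ell_j(0)|=\frac{|\lambda_0\lambda_1|\,|L_j(0)|}{|\lambda_j-\lambda_0|\,|\lambda_j-\lambda_1|}=O(|\lambda_j|^{-2}).$$

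By (A.2), these terms sum to $O(t^{-2})$. Formula (3.7) therefore becomes

$$|T(0)|=\frac{|e^{-i\alpha}+e^{i\alpha}|}{2\sin\alpha}+O(1/t)=\cot\alpha+O(1/t).$$

Since $\cot\alpha<1$, we can fix $t$, depending only on $\alpha$, so that $|T(0)|<1$. By (3.6), the error for $F(s)=1/s$ then grows geometrically. This proves $\rho_m>1$ for all $m\le(2t)^{-1/\beta}m_*$. ∎
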